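\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{cor1}{Corollary 1}
\newtheorem*{cor2}{Corollary 2}
\newtheorem*{cor3}{Corollary 3}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\rH}{\mathrm H}
\newcommand{\tH}{\widetilde{\mathrm H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tN}{\widetilde N}
\newcommand{\tM}{\widetilde M}

\title[Poincar\'e duality over all fields]{Poincar\'e duality groups over all fields but not over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} \noindent
We show that in every dimension $n\geq 4$ there is a group that satisfies Poincar\'e duality over all fields but not over the integers, answering a question of Kielak. For $n\geq 6$ our examples are finitely presented.
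\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and let $R$ be a non-zero commutative ring. One says that $G$ is of type $FP_k$ over $R$ if the trivial module $R$ has a projective $R[G]$-resolution that is finitely generated in degrees at most $k$. It is of type $FP$ (resp.~$FL$) over $R$ if $R$ has a resolution of finite length by finitely generated projective (resp.~free) modules. It is of type $F_k$ (resp.~$F$) if it has a classifying space with finite $k$-skeleton (resp.~a finite classifying space). The group $G$ is an orientable Poincar\'e duality group of dimension $n$ over $R$, or a \emph{$PD_n$-group over $R$} for short, if it is of type $FP$ over $R$ and
\[ \rH^i(G,R[G])=0 \quad \mbox{for } i\neq n, \qquad \rH^n(G,R[G])\cong R, \]
where $G$ acts trivially on $R$. The basic examples are the fundamental groups of closed orientable aspherical $n$-manifolds.

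A $PD_n$-group over $\Z$ is a $PD_n$-group over every field. Duality over a single field is much weaker. For instance, a right-angled Coxeter group whose nerve is a three-dimensional lens space with non-trivial fundamental group is virtually a $PD_4$-group over $\Q$, but not over $\Z$ (see \cite{DavisPD}). In \cite[Problem 21.70]{Kourovka}, Kielak asks whether a group that is a $PD_n$-group over \emph{all} fields must be a $PD_n$-group over $\Z$. Such a group is torsion-free. The answer is therefore positive for $n\leq 1$, and also for $n=2$ by the work of Bowditch \cite{Bowditch}.

A universal coefficient argument gives a positive answer for groups of type $FP$ over $\Z$, so the question is really about finiteness properties. Bestvina and Brady \cite{BB} showed that these depend on the coefficient ring, and R.~Kropholler \cite{Kropholler} constructed groups that are of type $FP_2$ over all fields but not over $\Z$. The usual way to pass from such examples to Poincar\'e duality groups is the reflection group trick, with which Davis \cite{Davis98} obtained $PD_n$-groups over $\Z$ that are not finitely presented. However, that method produces a free cocompact action on an acyclic manifold, and a manifold that is acyclic over all fields is acyclic over $\Z$. By working with manifolds that fail to be acyclic in a controlled way, we obtain a negative answer to Kielak's question.

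\begin{mainthm}
Let $n\geq 4$, let $k=\lfloor n/2\rfloor$ and let $p$ be an odd prime. There exists a group $G$ such that
\begin{itemize}
\item[(a)] $G$ is a $PD_n$-group of type $FL$ over every field and over $\Z[1/p]$,
\item[(b)] $G$ is of type $F_{k-1}$, but not of type $FP_k$ over $\Z$.
\end{itemize}
In particular, $G$ is not a Poincar\'e duality group over $\Z$.
\end{mainthm}

The finiteness properties in (b) cannot be improved: by Proposition \ref{prop: converse}, a group that satisfies (a) and is of type $FP_k$ over $\Z$ is a $PD_n$-group over $\Z$. Together, the two results give the following.

\begin{cor1}
Let $n\geq 1$. Consider the groups that are $PD_n$-groups over all fields and over $\Z[1/m]$ for some $m\geq 2$, but not over $\Z$. Such groups exist if and only if $n\geq 4$, and finitely presented ones exist if and only if $n\geq 6$.
\end{cor1}

Thus $n=3$ is the only dimension in which we leave Kielak's question open. An example in this dimension cannot be a $PD_3$-group over any of the rings $\Z[1/m]$.

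For a group of type $FP$ over a field $\F$, write $\chi(G,\F)=\sum_i(-1)^i\dim_{\F}\rH_i(G,\F)$. This number does not depend on $\F$ when $G$ is of type $FP$ over $\Z$. In even dimensions, it already tells our examples apart from integral Poincar\'e duality groups.

\begin{cor2}
For every even $n\geq 4$ and every odd prime $p$, there is a group $G$ that is a $PD_n$-group over all fields and satisfies $\chi(G,\F_p)\neq\chi(G,\Q)$.
\end{cor2}

The first step of the construction also shows that fields do not detect the integral finiteness properties of kernels of characters, even for groups of type $F$.

\begin{cor3}
For every $k\geq 2$, there is a group $\Gamma$ of type $F$ with an epimorphism $\Gamma\rightarrow\Z$ whose kernel is of type $FL$ over every field, but not of type $FP_k$ over $\Z$.
\end{cor3}

These kernels are constructed in Section 3. Each of them acts freely and cocompactly on a $k$-dimensional complex whose only reduced homology is a sum of Pr\"ufer $p$-groups in degree $k-1$. The underlying phenomenon is familiar from infinite cyclic covers of manifolds, which can satisfy duality over every field without having finitely generated integral homology (see \cite{Milnor}). Modulo $p$, the homology of our complex is a free module in degree $k$. In Section 4 we thicken the complex to a $2k$-manifold on which this module carries a non-singular intersection form, so that it does not affect duality. In Section 5 we apply the reflection group trick and deduce the Main Theorem and its corollaries.

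\section{Preliminaries}

Our references for finiteness properties and duality groups are \cite{Bieri} and \cite[Chapter VIII]{Brown}. We will use that a $PD_n$-group $G$ over $R$ satisfies $\rH_i(G,V)\cong \rH^{n-i}(G,V)$ for all $R[G]$-modules $V$. We will also use the following consequence of Schanuel's lemma. If
\[ P_j\rightarrow \cdots\rightarrow P_0\rightarrow R\rightarrow 0 \]
is exact, with all $P_i$ finitely generated projective $R[G]$-modules, then $G$ is of type $FP_{j+1}$ over $R$ if and only if the kernel of the leftmost map is finitely generated.

\begin{lemma}\label{lem: not FP}
Let $k\geq 2$ and let $X$ be a free cocompact $G$-CW-complex with $\tH_i(X,\Z)=0$ for $i<k-1$. If $\rH_{k-1}(X,\Z)$ is a non-zero divisible torsion group, then $G$ is not of type $FP_k$ over $\Z$.
\end{lemma}

\begin{proof}
Otherwise the module of cellular $(k-1)$-cycles is finitely generated over $\Z[G]$, and so is $\rH_{k-1}(X,\Z)$. This torsion group then has finite exponent. Being divisible, it is zero.
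\end{proof}

Suppose that $G$ acts freely and properly on an oriented $2k$-manifold $Y$, possibly with boundary, preserving the orientation. Denote the intersection number of $x,y\in \rH_k(Y,R)$ by $x\cdot y\in R$. The \emph{intersection form} of $Y$ over $R$ is
\[ \lambda(x,y)=\sum_{g\in G}(x\cdot gy)\,g\ \in R[G]. \]
Let $a\mapsto a^*$ be the $R$-linear involution of $R[G]$ with $g^*=g^{-1}$, and extend it to matrices by transposing. Then
\[ \lambda(ax,by)=a\,\lambda(x,y)\,b^* \qquad\mbox{and}\qquad \lambda(y,x)=(-1)^k\lambda(x,y)^*. \]
The form is \emph{non-singular} if $y\mapsto\lambda(-,y)$ is a bijection from $\rH_k(Y,R)$ to $\Hom_{R[G]}(\rH_k(Y,R),R[G])$. For a free module of finite rank, this means that the Gram matrix of a basis is invertible. The next lemma is our criterion for duality.

\begin{lemma}\label{lem: duality}
Let $M$ be a closed oriented triangulated $2k$-manifold, with $k\geq 2$, and let $\tM$ be a regular cover of $M$ with deck group $G$. Suppose that $\tH_i(\tM,R)=0$ for $i\neq k$ and that $E=\rH_k(\tM,R)$ is a free $R[G]$-module of finite rank $e\geq 0$ with non-singular intersection form. Then $G$ is a $PD_{2k}$-group of type $FL$ over $R$. If $R$ is a field, then
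\[ \chi(G,R)=\chi(M)-(-1)^ke. \]
\end{lemma}

\begin{proof}
Let $C_*$ be the simplicial chain complex of $\tM$ over $R$. Form a complex $P_*$ by adding a copy of $E$ to $C_{k+1}$ and mapping each element of a basis of $E$ to a $k$-cycle that represents it. Then $P_*$ is a finite free resolution of $R$. This proves that $G$ is of type $FL$ and gives the formula for $\chi(G,R)$.

The cohomology of $\Hom_{R[G]}(C_*,R[G])$ is the compactly supported cohomology $\rH^*_c(\tM,R)$. Since $P_*/C_*$ is $E$ in degree $k+1$, we have $\rH^i(G,R[G])\cong \rH^i_c(\tM,R)$ for $i\neq k,k+1$, and there is an exact sequence
\begin{multline*}
0\rightarrow \rH^k(G,R[G])\rightarrow \rH^k_c(\tM,R)\xrightarrow{\ \mathrm{ev}\ }\Hom_{R[G]}(E,R[G])\\
\rightarrow \rH^{k+1}(G,R[G])\rightarrow \rH^{k+1}_c(\tM,R)\rightarrow 0,
\end{multline*}
where $\mathrm{ev}(u)(x)=\sum_g u(g^{-1}x)g$. Poincar\'e duality gives equivariant isomorphisms $\rH^i_c(\tM,R)\cong \rH_{2k-i}(\tM,R)$, and if $u$ is dual to $y\in E$ then $\mathrm{ev}(u)=\pm\lambda(-,y)$. Hence $\mathrm{ev}$ is bijective. It follows that $\rH^i(G,R[G])=0$ for $i\neq 2k$ and that $\rH^{2k}(G,R[G])\cong \rH_0(\tM,R)$ is the trivial module $R$.
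\end{proof}

The last result of this section shows that the Main Theorem is sharp. It is not needed for the construction. A similar half-dimensional threshold appears in the work of Hillman and Kochloukova \cite{HK} on covers of Poincar\'e complexes.

\begin{proposition}\label{prop: converse}
Let $n\geq 1$ and $m\geq 2$. Suppose that $G$ is a $PD_n$-group over $\Z[1/m]$ and over $\F_q$ for every prime $q$ dividing $m$. If $G$ is of type $FP_{\lfloor n/2\rfloor}$ over $\Z$, then $G$ is a $PD_n$-group over $\Z$.
\end{proposition}

\begin{proof}
We first assume that $G$ is of type $FP_j$ over $\Z$ for some $j$ with $2j+1\geq n$, and show that it is of type $FP_{j+1}$. Let $P_*$ be a free $\Z[G]$-resolution of $\Z$ that is finitely generated in degrees at most $j$, and let $\Omega\subseteq P_j$ be the image of $P_{j+1}$.

Consider the completion $\Theta=\varprojlim_s (\Z/m^s)[G]$, which is torsion-free as an abelian group. Each $(\Z/m^s)[G]$ has a finite filtration with quotients $\F_q[G]$, so its cohomology vanishes below degree $n$. By the $\varprojlim^1$-sequence, the same holds for $\Theta$. For $i\leq j$, every cocycle $P_i\rightarrow\Theta[1/m]$ takes values in $\Theta$ after multiplication by a power of $m$. Since $n-j-1\leq j$, duality over $\Z[1/m]$ gives
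\[ \rH_{j+1}(G,\Theta[1/m])\cong \rH^{n-j-1}(G,\Theta[1/m])=0. \]
In other words, the map
\begin{equation}\label{eq: injective}
\Theta[1/m]\otimes_{\Z[G]}\Omega\rightarrow\Theta[1/m]\otimes_{\Z[G]}P_j
\end{equation}
is injective.

The resolution $P_*$ splits over $\Z$, so by Schanuel's lemma $\Omega[1/m]$ and $\Omega/q\Omega$ are finitely generated over $\Z[1/m][G]$ and $\F_q[G]$, respectively. Hence there is a submodule $B\subseteq\Omega$ with finitely many generators $v_1,\ldots,v_r$ such that $B[1/m]=\Omega[1/m]$ and $\Omega=B+m\Omega$. Suppose that $B\neq\Omega$. Then we can find $z_0,z_1,z_2,\ldots\in\Omega$ with $z_0=0$, $z_1\notin B$ and $mz_{i+1}-z_i\in B$ for all $i\geq 0$. Write $mz_{i+1}-z_i=\sum_l a_{il}v_l$ with $a_{il}\in\Z[G]$, and define
\[ \xi=\sum_{l=1}^r\Big(\sum_{i\geq 0}m^ia_{il}\Big)\otimes v_l\ \in\ \Theta\otimes_{\Z[G]}B. \]
For every $s$, the image of $\xi$ in $B/m^sB$ is represented by $\sum_{i<s}m^i(mz_{i+1}-z_i)=m^sz_s$. So the image of $\xi$ in the finitely generated free $\Theta$-module $\Theta\otimes_{\Z[G]}P_j$ vanishes modulo every $m^s$, and is therefore zero. As (\ref{eq: injective}) is injective and $B[1/m]=\Omega[1/m]$, we get $m^c\xi=0$ for some $c\geq 0$. Thus $m^{c+s}z_s\in m^sB$, and hence $m^cz_s\in B$, for all $s$. But $m^cz_{c+1}\equiv z_1$ modulo $B$, a contradiction. So $\Omega=B$ is finitely generated.

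By induction, $G$ is of type $FP_\infty$ over $\Z$, so its cohomology commutes with direct limits. It follows that $\rH^i(G,V)=0$ for $i>n$ whenever $V=V[1/m]$ or $V[1/m]=0$. Considering the kernel and cokernel of $V\rightarrow V[1/m]$ for an arbitrary module $V$, we find that $G$ has cohomological dimension at most $n+1$. Hence $G$ is of type $FP$ over $\Z$.

Put $D^i=\rH^i(G,\Z[G])$. For $i\leq n$, multiplication by $q$ is injective on $D^i$, because $\rH^{i-1}(G,\F_q[G])=0$. So $D^i$ embeds in $D^i[1/m]=\rH^i(G,\Z[1/m][G])$. This shows that $D^i=0$ for $i<n$ and that $D^n$ is a non-zero submodule of the trivial module $\Z[1/m]$. The module $D^{n+1}$ is finitely generated and satisfies $D^{n+1}[1/m]=0$ and $D^{n+1}=mD^{n+1}$, so it is zero. Therefore $G$ has cohomological dimension $n$ and $D^n$ is finitely generated, which means that $D^n\cong\Z$.
\end{proof}

\section{A kernel with divisible homology}

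From now on, we fix an integer $k\geq 2$ and an odd prime $p$. We write $\Z/p^\infty$ for the Pr\"ufer group $\Z[1/p]/\Z$. The goal of this section is the following.

\begin{proposition}\label{prop: kernel}
There exist a group $\Gamma$ of type $F$, an epimorphism $\varphi:\Gamma\rightarrow\Z$ whose kernel $K$ has a subgroup of index two, and a $k$-dimensional free cocompact $K$-CW-complex $X$ with the following properties.
\begin{itemize}
\item[(1)] One has $\tH_i(X,\Z)=0$ for $i\neq k-1$ and $\rH_{k-1}(X,\Z)\cong \Z[K]\otimes\Z/p^\infty$.
\item[(2)] One has $\tH_i(X,\F_p)=0$ for $i\neq k$. The $\F_p[K]$-module $\rH_k(X,\F_p)$ is free of rank one and is a direct summand of the module of cellular chains $C_k(X,\F_p)$.
\item[(3)] If $k\geq 3$, then $X$ is simply connected.
\end{itemize}
\end{proposition}

We first recall some of the Morse theory of Bestvina and Brady \cite[Sections 2 and 5--7]{BB}. Let $L$ be a non-empty finite flag complex, let $A_L$ be the associated right-angled Artin group and let $Y_L$ be the universal cover of its Salvetti complex. This is a contractible cube complex of dimension $\dim L+1$ with vertex set $A_L$. The homomorphism $A_L\rightarrow\Z$ sending every standard generator to $1$ extends to a height function $h:Y_L\rightarrow\mathbb R$ that is affine on cubes. For closed intervals $J\subseteq J'$, the space $h^{-1}(J')$ is obtained from $h^{-1}(J)$, up to homotopy, by successively coning off the descending links of the new vertices above $J$ and the ascending links of the new vertices below $J$. Each of these links is a copy of $L$.

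We need explicit representatives for these cones. Every simplex $\sigma$ of $L$ determines a flat $\mathbb R^{\sigma}$ in $Y_L$ with origin at any given vertex $v$. For a point $x\in\sigma$ with barycentric coordinates $(x_s)$ and for $r\in\mathbb R$, let $v[rx]$ be the point of this flat with coordinates $(rx_s)$. It has height $h(v)+r$. Given a closed interval $J$ and a vertex $v$ with $h(v)\notin J$, let $h(v)+r_v$ be the point of $J$ closest to $h(v)$, and define a map on the cone $CL=(L\times[0,1])/(L\times\{0\})$ by
\[ \gamma_v:(CL,L)\rightarrow (Y_L,h^{-1}(J)): (x,u)\mapsto v[ur_vx]. \]
Near the cone point, $\gamma_v$ parametrizes the cone on the descending or ascending link of $v$. Enlarging $J$ by one integer height at a time and applying the five lemma, we see that the maps $\gamma_v$ induce an isomorphism
\begin{equation}\label{eq: morse}
\bigoplus_{h(v)\notin J}\tH_{i-1}(L,R)\xrightarrow{\ \cong\ }\rH_i(Y_L,h^{-1}(J);R)
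\end{equation}
for every ring $R$ and every $i$.

\begin{lemma}\label{lem: flag}
There exist a flag triangulation $S$ of the $(k-1)$-sphere, a finite $k$-dimensional flag complex $L$ and simplicial embeddings $\iota_0,\iota_1:S\rightarrow L$ onto full subcomplexes, such that $\iota_0$ is a homotopy equivalence and $\iota_{1*}[S]=p\,\iota_{0*}[S]$ in $\rH_{k-1}(L,\Z)$.
\end{lemma}

\begin{proof}
Choose a simplicial map of degree $p$ from a subdivision $S'$ of $\partial\Delta^k$ to $\partial\Delta^k$. To the source end of its simplicial mapping cylinder, attach a triangulation of $\partial\Delta^k\times[0,1]$ that restricts to $S'$ on one end and to $\partial\Delta^k$ on the other. Let $L$ and $S$ be the barycentric subdivisions of the resulting complex and of $\partial\Delta^k$. Let $\iota_0$ be the inclusion of the target of the mapping cylinder and let $\iota_1$ be the inclusion of the free end.
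\end{proof}

The maps $\iota_0$ and $\iota_1$ induce monomorphisms $A_S\rightarrow A_L$ and height-preserving embeddings $Y_S\rightarrow Y_L$, for which we use the same symbols. Consider the HNN-extension
\[ \Gamma=\langle A_L,t\ |\ t^{-1}\iota_0(a)t=\iota_1(a)\mbox{ for all }a\in A_S\rangle. \]
Let $\varphi:\Gamma\rightarrow\Z$ send $t$ and all standard generators of $A_L$ to $1$, and let $K=\ker\varphi$. The exponent sum of $t$ maps $K$ onto $\Z$, so $K$ has a subgroup of index two.

View $A_S$ as a subgroup of $\Gamma$ via $\iota_0$ and put
\[ U=\Gamma\times_{A_S}Y_S,\qquad V=\Gamma\times_{A_L}Y_L. \]
Both are free cocompact $\Gamma$-complexes with vertex set $\Gamma$, and both carry the $K$-invariant height function $h([g,y])=\varphi(g)+h(y)$. Define $\Gamma$-maps $\alpha,\beta:U\rightarrow V$ by
\[ \alpha([g,y])=[g,\iota_0(y)],\qquad \beta([g,y])=[gt,\iota_1(y)], \]
so that $h\circ\alpha=h$ and $h\circ\beta=h+1$. Let $Z$ be obtained from $V$ by attaching $U\times[0,1]$ along $\alpha$ and $\beta$. This is a tree of contractible spaces over the Bass--Serre tree of $\Gamma$. Hence $Z$ is contractible and $\Gamma$ is of type $F$. Finally, define
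\[ U_0=h^{-1}(-\tfrac12)\subseteq U,\qquad V_0=h^{-1}([-\tfrac12,\tfrac12])\subseteq V,\qquad Z_0=V_0\cup(U_0\times[0,1])\subseteq Z. \]
The group $K$ acts freely and cocompactly on these three spaces. We can now prove Proposition \ref{prop: kernel}.

\begin{proof}
We start by computing the homology of $Z_0$ with coefficients in a ring $R$, which we omit from the notation. Apply (\ref{eq: morse}) to the components of $U$ and $V$, using the generators $[S]$ and $\iota_{0*}[S]$. The homology of the pairs $(U,U_0)$ and $(V,V_0)$ is concentrated in degree $k$. The $R$-module $\rH_k(U,U_0)$ has a basis $\{f_g\ |\ g\in\Gamma\}$ and $\rH_k(V,V_0)$ has a basis $\{e_g\ |\ g\in\Gamma\setminus K\}$. The group $K$ permutes these bases by left multiplication. Put $e_g=0$ for $g\in K$.

The map $\alpha$ carries the cone representing $f_g$ to the cone on $\iota_0(S)$ with apex $g$ and base at height $-\frac12$. The map $\beta$ carries it to the cone on $\iota_1(S)$ with apex $gt$ and base at height $\frac12$. If the apex of one of these cones has height $0$, then the cone lies in $V_0$. Otherwise it agrees outside $V_0$ with a restriction of the map $\gamma_v$ for its apex $v$. Therefore
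\[ \alpha_*(f_g)=e_g\qquad\mbox{and}\qquad\beta_*(f_g)=p\,e_{gt} \]
for all $g\in\Gamma$. Since $Z$ is contractible, $\tH_i(Z_0)\cong \rH_{i+1}(Z,Z_0)$. The Mayer--Vietoris sequence of the pair $(Z,Z_0)$ now shows that $\tH_i(Z_0)=0$ for $i\neq k-1,k$, and yields an exact sequence of $R[K]$-modules
\begin{equation}\label{eq: MV}
0\rightarrow \rH_k(Z_0)\rightarrow \rH_k(U,U_0)\xrightarrow{\alpha_*-\beta_*}\rH_k(V,V_0)\rightarrow \rH_{k-1}(Z_0)\rightarrow 0.
\end{equation}
Abbreviate $f_{t^i}$ to $f_i$ and $e_{t^i}$ to $e_i$. The two middle terms of (\ref{eq: MV}) are the free $R[K]$-modules on $\{f_i\ |\ i\in\Z\}$ and $\{e_i\ |\ i\neq 0\}$, and the map between them is
\[ f_i\mapsto e_i-p\,e_{i+1},\qquad\mbox{where } e_0=0. \]
The span of the $f_i$ with $i<0$ is mapped isomorphically onto the span of the $e_i$ with $i<0$. The remaining basis elements $f_0,f_1,f_2,\ldots$ are mapped to
\[ -pe_1,\quad e_1-pe_2,\quad e_2-pe_3,\quad\ldots\ . \]
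So for $R=\Z$ the map is injective with cokernel $\Z[K]\otimes\Z/p^\infty$. For $R=\F_p$ it is surjective, and its kernel is freely generated by $f_0$. Let $\zeta\in \rH_k(Z_0,\F_p)$ be the generator that maps to $f_0$.

Next we reduce the dimension. The level sets $U_0$ and $V_1=h^{-1}(0)\subseteq V$ are cell complexes whose cells are slices of cubes, of dimension at most $k-1$ and $k$, respectively. All vertices in $V_0$ have height $0$, so the inclusion $V_1\subseteq V_0$ is a homotopy equivalence. As $K$ acts freely, it has an equivariant homotopy inverse $\rho$. Let $X$ be obtained from $V_1$ by attaching $U_0\times[0,1]$ along equivariant cellular approximations of $\rho\circ\alpha$ and $\rho\circ\beta$. Then $X$ is a $k$-dimensional free cocompact $K$-CW-complex that is equivariantly homotopy equivalent to $Z_0$. This proves (1), and it proves (2) apart from the claim about the direct summand.

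For that claim, consider the Mayer--Vietoris boundary map
\[ \delta:\rH_k(X,\F_p)\cong \rH_k(Z_0,\F_p)\rightarrow \rH_{k-1}(U_0,\F_p)\subseteq C_{k-1}(U_0,\F_p). \]
For a $(k-1)$-cell $c$ of $U_0$, the coefficient of $c$ in $\delta(\zeta)$ is, up to sign, the coefficient of the cell $c\times(0,1)$ in the cellular cycle $\zeta$. By naturality of connecting maps, $\delta(\zeta)$ is up to sign the boundary of $f_0$. This is the fundamental cycle of the descending link of the vertex $1\in\Gamma$, realized at height $-\frac12$. It contains one cell for each $(k-1)$-simplex $\sigma$ of $S$, namely the slice of the cube of type $\sigma$ with top vertex $1$. Cubes of different types lie in different $\Gamma$-orbits. Hence there is a $K$-orbit of $k$-cells of $X$ of which exactly one cell occurs in $\zeta$, with coefficient $\pm1$. The corresponding coordinate map $C_k(X,\F_p)\rightarrow\F_p[K]$ sends $\zeta$ to a unit, so $\zeta$ generates a direct summand.

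Finally, let $k\geq 3$. Then $S$ and $L$ are simply connected, so coning off copies of them changes neither the set of components nor the fundamental groups. Hence $U_0$ and $V_0$ meet each component of $U$ and $V$ in a simply connected set. So $Z_0$ is a tree of simply connected spaces, which proves (3).
\end{proof}

\section{Thickenings with non-singular intersection form}

By a \emph{$k$-handlebody} we mean a compact connected oriented smooth $2k$-manifold built from handles of index at most $k$. The following fact is classical (see \cite{WallThick}).

\begin{lemma}\label{lem: thick}
Every finite connected CW-complex of dimension at most $k$ is homotopy equivalent to a $k$-handlebody.
\end{lemma}

\begin{proof}
We may assume that there is a single $0$-cell, which we replace by a $2k$-disc. Let $1\leq j\leq k$, and suppose that the $(j-1)$-skeleton is homotopy equivalent to a stably parallelizable $2k$-manifold $N$ with handles of index less than $j$. Since $2(j-1)<2k-1$, general position allows us to represent the attaching maps of the $j$-cells by disjoint embedded $(j-1)$-spheres in $\partial N$. Their normal bundles are stably trivial of rank $2k-j\geq j$, hence trivial. Because $\pi_{j-1}(O(2k-j))\rightarrow\pi_{j-1}(O)$ is surjective, we can choose framings for which the result of attaching the $j$-handles is again stably parallelizable.
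\end{proof}

Let $N$ be a $k$-handlebody with $r$ handles of index $k$, and let $\tN$ be a connected regular cover of $N$ with deck group $\Lambda$. After choosing oriented lifts of the cores of the $k$-handles, the handle chain complex identifies $\rH_k(\tN,R)$ with a submodule of the module $R[\Lambda]^r$ of row vectors. The next lemma is a form of Wall's plumbing construction (see the proof of \cite[Theorem 5.8]{Wall}). We include the argument, since we will apply it to classes that do not lift to integral homology.

\begin{lemma}\label{lem: plumbing}
For every $r\times r$ matrix $A$ over $\Z[\Lambda]$, one can change the attaching maps of the $k$-handles of $N$ by a homotopy to obtain a $k$-handlebody $N'\simeq N$ whose intersection form over any ring $R$ is given by
\[ \lambda'(x,y)=\lambda(x,y)+x\big(A+(-1)^kA^*\big)y^* \]
for all $x,y\in \rH_k(\tN',R)=\rH_k(\tN,R)\subseteq R[\Lambda]^r$.
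\end{lemma}

\begin{proof}
The formula is additive in $A$. We may therefore assume that $A$ has a single non-zero entry $\varepsilon g$, in position $(i,j)$, where $g\in\Lambda$ and $\varepsilon=\pm1$. The case $i=j$ is allowed.

Let $N_0$ be the union of the handles of index less than $k$ and let $\tN_0$ be its preimage in $\tN$. Let $D_1,\ldots,D_r$ be the chosen lifts of the cores and let $S_l=\partial D_l\subseteq\partial\tN_0$. Since $k\geq 2$, the boundary $\partial N_0$ is connected and the maps $\pi_1(\partial N_0)\rightarrow\pi_1(N_0)\rightarrow\Lambda$ are surjective. The attaching spheres have codimension $k\geq 2$ in $\partial N_0$. So there is an embedded arc in $\partial N_0$, with interior disjoint from the attaching spheres, that lifts to an arc from $S_i$ to $gS_j$. Push a small disc of the $i$-th attaching sphere along this arc and once through the $j$-th attaching sphere, carrying the framing along. The trace of this regular homotopy consists of $r$ framed immersed cylinders in $\partial N_0\times[0,1]$ with exactly one double point, which is transverse. Both signs of the double point can be realized, because we may rotate the disc while moving it along the arc, and the space of oriented $(k-1)$-planes in $\mathbb R^{2k-2}$ is connected. Let $T_l$ be the lift of the $l$-th cylinder that starts at $S_l$. We arrange that $T_i$ crosses $gT_j$ with sign $\varepsilon$. Define $N'$ by adding the collar $\partial N_0\times[0,1]$ to $N_0$ and attaching the $k$-handles along the framed link at the end of the homotopy.

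We indicate parallel copies with respect to the framings by a superscript $+$. In $\tN$, represent $x$ and $y$ by cycles
\[ c_x+\sum_l x_lD_l\qquad\mbox{and}\qquad c_y+\sum_l y_lD_l^+, \]
where $c_x$ and $c_y$ are chains in $\tN_0$ with coefficients in $R$, in general position. In $\tN'$, the same classes are represented by
\[ c_x+\sum_l x_l(T_l+D_l)\qquad\mbox{and}\qquad c_y+\sum_l y_l(T_l^++D_l^+). \]
The intersections in $\tN_0$ are the same in both cases, and there are none in the $k$-handles. In the collar, the double point gives rise to two orbits of intersection points: $T_i$ meets $gT_j^+$ with sign $\varepsilon$, and $T_j$ meets $g^{-1}T_i^+$ with sign $(-1)^k\varepsilon$. Hence
\[ \lambda'(x,y)-\lambda(x,y)=\varepsilon\, x_i\,g\,y_j^*+(-1)^k\varepsilon\, x_j\,g^{-1}y_i^*, \]
which is the required formula.
\end{proof}

\begin{proposition}\label{prop: chamber}
There exist a $k$-handlebody $N$ and a connected regular cover $\tN$ of $N$, with deck group $\Lambda$, that have the following properties.
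\begin{itemize}
\item[(1)] One has $\tH_i(\tN,\Z)=0$ for $i\neq k-1$, and $\rH_{k-1}(\tN,\Z)$ is a non-zero direct sum of copies of $\Z/p^\infty$.
\item[(2)] One has $\tH_i(\tN,\F_p)=0$ for $i\neq k$. The $\F_p[\Lambda]$-module $\rH_k(\tN,\F_p)$ has a basis $\zeta_1,\zeta_2$ whose Gram matrix for the intersection form is
\[ H=\begin{pmatrix}0&1\\(-1)^k&0\end{pmatrix}. \]
\item[(3)] If $k\geq 3$, then $\tN$ is simply connected.
\end{itemize}
\end{proposition}

\begin{proof}
Let $K$ and $X$ be as in Proposition \ref{prop: kernel} and let $\Lambda$ be a subgroup of index two in $K$. By Lemma \ref{lem: thick} there is a $k$-handlebody $N\simeq X/\Lambda$. Let $\tN$ be the cover that corresponds to $X$. Then all the assertions hold, except possibly the one about the Gram matrix. Let $\zeta_1,\zeta_2$ be any basis of $E=\rH_k(\tN,\F_p)\cong\F_p[K]\cong\F_p[\Lambda]^2$, with Gram matrix $H_0$, and let $B$ be the $2\times r$ matrix over $\F_p[\Lambda]$ with rows $\zeta_1$ and $\zeta_2$.

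Since $E$ is a direct summand of $C_k(X,\F_p)$ and $X$ is $k$-dimensional, every homomorphism $E\rightarrow\F_p[\Lambda]$ is given by evaluating an equivariant $k$-cocycle. This property is invariant under equivariant homotopy equivalence, so it also holds for the handle chain complex of $\tN$. Hence there is an $r\times2$ matrix $C$ over $\F_p[\Lambda]$ such that $BC$ is the identity matrix.

As $p$ is odd, we can choose a matrix $A$ over $\Z[\Lambda]$ whose reduction modulo $p$ is $\frac12C(H-H_0)C^*$. Because $(H-H_0)^*=(-1)^k(H-H_0)$, the matrix $A+(-1)^kA^*$ reduces to $C(H-H_0)C^*$. After we replace $N$ by the manifold $N'$ of Lemma \ref{lem: plumbing}, the Gram matrix of $\zeta_1,\zeta_2$ becomes
\[ H_0+BC(H-H_0)C^*B^*=H. \qedhere \]
\end{proof}

\section{Proof of the Main Theorem}

Let $N$, $\tN$ and $\Lambda$ be as in Proposition \ref{prop: chamber}. We apply the reflection group trick to the cover $\tN$, following Davis (\cite{Davis98}, \cite[Chapter 11]{DavisBook}).

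Choose a flag PL triangulation of $\partial N$, with vertex set $I$, and lift it to a flag triangulation of $\partial\tN$, with vertex set $\widetilde I$. For $s\in\widetilde I$, let $\Delta_s\subseteq\partial\tN$ be the closed dual cell of $s$. Let $W$ be the right-angled Coxeter group with generating set $\widetilde I$ in which two generators commute when they are adjacent. Define
\[ \tM=(W\times\tN)/\!\sim, \]
where $(w,x)\sim(w',x)$ if $w^{-1}w'$ lies in the finite subgroup $W_x=\langle s\ |\ x\in\Delta_s\rangle$. This is a PL $2k$-manifold without boundary, tiled by the chambers $w\tN$. The group $W\rtimes\Lambda$ acts properly on $\tM$ with quotient $N$, and its point stabilizers are the conjugates of the groups $W_x$. We orient $\tM$ by giving $w\tN$ the orientation of $\tN$ multiplied by $(-1)^{\ell(w)}$, where $\ell$ denotes word length.

Let $G$ be the kernel of the epimorphism
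\[ W\rtimes\Lambda\rightarrow(\Z/2)^I \]
that is trivial on $\Lambda$ and sends $s\in\widetilde I$ to the basis vector indexed by its image in $I$. This map is injective on each $W_x$, so $G$ acts freely on $\tM$. It also preserves the orientation. Hence $M=\tM/G$ is a closed oriented PL manifold. The group $G$ has $d=2^{|I|}$ orbits of chambers, and the stabilizer of $w\tN$ in $G$ is $w\Lambda w^{-1}$.

We claim that the inclusions of the chambers induce an isomorphism
\begin{equation}\label{eq: chambers}
\bigoplus_{w\in W}\tH_i(w\tN,R)\xrightarrow{\ \cong\ }\tH_i(\tM,R)
\end{equation}
for every ring $R$. Call $u$ a prefix of $w$ if $\ell(u)+\ell(u^{-1}w)=\ell(w)$. The group $W$ is countable and each element has finitely many prefixes, so we can list the elements of $W$ in a sequence in which every element comes after its proper prefixes. For $w\neq1$, the set $\mathrm{In}(w)=\{s\ |\ \ell(ws)<\ell(w)\}$ is the vertex set of a simplex (\cite[Lemma 4.7.2]{DavisBook}). If $x\in\Delta_s$ for some $s\in\mathrm{In}(w)$, then the point $(w,x)$ lies in the earlier chamber $ws\tN$. If not, then $w$ is a prefix of every element of $wW_x$, so $(w,x)$ lies in no earlier chamber. Thus $w\tN$ meets the union of the earlier chambers in a copy of $\bigcup_{s\in\mathrm{In}(w)}\Delta_s$. This set is contractible, since every intersection of some of these dual cells is again a cell. The claim follows from the Mayer--Vietoris sequence and passage to the limit. In the same way, van Kampen's theorem shows that $\tM$ is simply connected if $k\geq 3$.

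We now prove the Main Theorem for $n=2k$. If $R$ is $\Z[1/p]$ or a field of characteristic different from $p$, then $\tM$ is $R$-acyclic by (\ref{eq: chambers}) and Proposition \ref{prop: chamber}(1). So Lemma \ref{lem: duality} applies with $e=0$. Now let $R$ be a field of characteristic $p$, and let $w_1\tN,\ldots,w_d\tN$ represent the $G$-orbits of chambers. By (\ref{eq: chambers}) and Proposition \ref{prop: chamber}(2), the reduced homology of $\tM$ over $R$ is concentrated in degree $k$, where it is the free $R[G]$-module with basis
\[ \{w_i\zeta_1,\ w_i\zeta_2\ |\ 1\leq i\leq d\}. \]
Classes that come from distinct chambers have intersection number zero, since they can be represented in the interiors of these chambers. The Gram matrix of this basis is therefore block diagonal with blocks $\pm H$, and hence invertible. So Lemma \ref{lem: duality} applies with $e=2d$. This proves (a).

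By (\ref{eq: chambers}) and Proposition \ref{prop: chamber}(1), we have $\tH_i(\tM,\Z)=0$ for $i<k-1$, while $\rH_{k-1}(\tM,\Z)$ is a non-zero divisible torsion group. Lemma \ref{lem: not FP} shows that $G$ is not of type $FP_k$ over $\Z$. On the other hand, $\tM$ is $(k-2)$-connected: it is connected, and for $k\geq 3$ we can apply the Hurewicz theorem. So $G$ is of type $F_{k-1}$, which proves (b).

For $n=2k+1$ we take the group $G\times\Z$. It satisfies (a) by the K\"unneth formula. It satisfies (b) by the argument of the previous paragraph, applied to its action on $\tM\times\mathbb R$. This completes the proof of the Main Theorem. \qed

\medskip

It remains to deduce the three corollaries.

\begin{proof}[Proof of Corollary 1]
The examples are provided by the Main Theorem, since type $F_2$ is the same as finite presentability. For the converse, note that a group of type $FP$ over a field is finitely generated, and hence of type $FP_1$ over $\Z$, while a finitely presented group is of type $FP_2$ over $\Z$. So Proposition \ref{prop: converse} rules out all examples with $n\leq 3$ and all finitely presented examples with $n\leq 5$.
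\end{proof}

\begin{proof}[Proof of Corollary 2]
For the group $G$ constructed above, Lemma \ref{lem: duality} gives $\chi(G,\Q)=\chi(M)$ and $\chi(G,\F_p)=\chi(M)-(-1)^k2d$.
\end{proof}

\begin{proof}[Proof of Corollary 3]
Take $\Gamma$, $K$ and $X$ as in Proposition \ref{prop: kernel}. Over a field of characteristic different from $p$, the cellular chain complex of $X$ is a finite free resolution of the trivial module. Over a field of characteristic $p$, it becomes one after we add a free module of rank one in degree $k+1$. By Lemma \ref{lem: not FP}, the group $K$ is not of type $FP_k$ over $\Z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} Bestvina, M. and Brady, N.,
{\em Morse theory and finiteness properties of groups}, Invent. Math. 129 (1997), 445--470

\bibitem{Bieri} Bieri, R.,
{\em Homological dimension of discrete groups}, second edition, Queen Mary College Mathematics Notes (1981)

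\bibitem{Bowditch} Bowditch, B.H.,
{\em Planar groups and the Seifert conjecture}, J. Reine Angew. Math. 576 (2004), 11--62

\bibitem{Brown} Brown, K.S.,
{\em Cohomology of groups}, Graduate Texts in Mathematics 87, Springer (1982)

\bibitem{Davis98} Davis, M.W.,
{\em The cohomology of a Coxeter group with group ring coefficients}, Duke Math. J. 91 (1998), 297--314

\bibitem{DavisPD} Davis, M.W.,
{\em Poincar\'e duality groups}, Surveys on surgery theory, Vol. 1, Ann. of Math. Stud. 145, Princeton University Press (2000), 167--193

\bibitem{DavisBook} Davis, M.W.,
{\em The geometry and topology of Coxeter groups}, London Math. Soc. Monographs 32, Princeton University Press (2008)

\bibitem{HK} Hillman, J.A. and Kochloukova, D.H.,
{\em Finiteness conditions and $PD_r$-group covers of $PD_n$-complexes}, Math. Z. 256 (2007), 45--56

\bibitem{Kourovka} Khukhro, E.I. and Mazurov, V.D. (eds.),
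{\em Unsolved problems in group theory. The Kourovka Notebook}, No. 21 (2026), arXiv:1401.0300

\bibitem{Kropholler} Kropholler, R.,
{\em Constructing groups of type $FP_2$ over fields but not over the integers}, preprint (2021)

\bibitem{Milnor} Milnor, J.W.,
{\em Infinite cyclic coverings}, Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt (1968), 115--133

\bibitem{WallThick} Wall, C.T.C.,
{\em Classification problems in differential topology IV. Thickenings}, Topology 5 (1966), 73--94

\bibitem{Wall} Wall, C.T.C.,
{\em Surgery on compact manifolds}, second edition, Mathematical Surveys and Monographs 69, Amer. Math. Soc. (1999)

\end{thebibliography}

\end{document}
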